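\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem{case}{Case}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Forbidden pairs for sparse 2-connected spanning subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{excess} of a 2-connected graph of order $n$ is the least $k$ for which it has a 2-connected spanning subgraph with $n+k$ edges. Excess $0$ means hamiltonicity, and a graph other than a cycle has excess at most $1$ exactly when it has a spanning $\varTheta$-subgraph. The pairs of connected forbidden induced subgraphs that force excess at most $k$ are known for $k=0$ and $k=1$. In this paper, we determine them for every $k\geq 2$. We also determine all pairs of graphs, connected or not, that force bounded excess. Both results rest on a structure theorem for the minimal 2-connected claw-free graphs of any given excess.
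\end{abstract}

\section{Introduction}

Undefined terms are used as in Bondy and Murty \cite{BM}. Graphs are finite and simple, while multi-graphs may have parallel edges and loops.

For a vertex set $X$ of a graph $G$, let $\langle X\rangle$ be the subgraph induced by $X$, and let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$. Two vertex sets are \emph{anticomplete} if they are disjoint and no edge joins them. We write $S\preceq G$, and say that $G$ \emph{contains} $S$, if $S$ is isomorphic to an induced subgraph of $G$. A graph is \emph{$\{R,S\}$-free} if it contains neither $R$ nor $S$, and \emph{claw-free} if it does not contain $K_{1,3}$. The disjoint union of $R$ and $S$ is $R\cup S$, and $mS$ consists of $m$ disjoint copies of $S$. The path of order $n$ is $P_n$. The graph $N_{i,j,l}$ consists of a triangle and three disjoint paths, its \emph{legs}, which start at the vertices of the triangle and have lengths $i,j,l\geq 0$. We put $B_{i,j}=N_{i,j,0}$ and $Z_i=N_{i,0,0}$.

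The \emph{excess} of a 2-connected graph $G$ is
\[
\eps(G)=\min\{|E(T)|-|V(G)| : T\text{ is a 2-connected spanning subgraph of }G\}.
\]
Computing it is the minimum 2-connected spanning subgraph problem, see \cite{HV}. We have $\eps(G)=0$ if and only if $G$ is hamiltonian. The forbidden pairs for this property were found by Bedrossian \cite{Be}, and his result was refined as follows.

\begin{theorem}[Faudree and Gould \cite{FG}]\label{ThFG}
Let $R,S\neq P_3$ be connected graphs of order at least $3$. All $2$-connected $\{R,S\}$-free graphs of order at least $10$ have excess $0$ if and only if, up to symmetry, $R=K_{1,3}$ and $S$ is contained in $P_6$, $Z_3$, $B_{1,2}$ or $N_{1,1,1}$.
\end{theorem}

The 2-connected graphs with one more edge than vertices are the \emph{$\varTheta$-graphs}. Hence $\eps(G)\leq 1$ if and only if $G$ is a cycle or has a spanning $\varTheta$-subgraph, and the main theorem of \cite{LSW} takes the following form.

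\begin{theorem}[Li, Sang and Wang \cite{LSW}]\label{ThLSW}
Let $R,S\neq P_3$ be connected graphs of order at least $3$. All $2$-connected $\{R,S\}$-free graphs have excess at most $1$ if and only if, up to symmetry, $R=K_{1,4}$ and $S=P_4$, or $R=K_{1,3}$ and $S$ is contained in $B_{1,5}$, $B_{2,4}$, $N_{1,1,4}$ or $N_{1,2,3}$.
\end{theorem}

Our first main result settles all remaining values of the excess.

\begin{theorem}\label{ThMain}
Let $k\geq 2$, and let $R,S\neq P_3$ be connected graphs of order at least $3$. All $2$-connected $\{R,S\}$-free graphs have excess at most $k$ if and only if, up to symmetry, $R=K_{1,t}$ with $4\leq t\leq k+3$ and $S=P_4$, or $R=K_{1,3}$ and $S$ is contained in $B_{2,4}$, $N_{1,1,5}$ or $N_{1,3,3}$.
\end{theorem}

Thus, for connected $S$, the excess of 2-connected $\{K_{1,3},S\}$-free graphs is either unbounded or at most $2$. Comparing with Theorem \ref{ThLSW}, its maximum equals $2$ precisely when $S$ is $B_{3,3}$, $N_{1,1,5}$ or $N_{1,3,3}$.

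The closest related result is that of Wang and Xiong \cite{WX}, who determined the forbidden pairs for traceability of 2-connected graphs. As far as we know, $B_{2,4}$, $N_{1,1,5}$ and $N_{1,3,3}$ occur in their list too. The two properties are, however, incomparable. The graph $K_{2,4}$ has excess $2$ and is not traceable, whereas the path $v_0v_1\ldots v_{4r+6}$ with the chords $v_{4i}v_{4i+6}$, $0\leq i\leq r$, is traceable and has excess $r$.

Disconnected forbidden graphs were studied for hamiltonicity by Li and Vr\'ana \cite{LV}, and forbidden subgraphs that bound the path cover number were studied by Chiba and Furuya \cite{CF}. Our second main result combines these two points of view for the excess.

\begin{theorem}\label{ThBounded}
Let $R,S$ be graphs, not necessarily connected. The $2$-connected $\{R,S\}$-free graphs have bounded excess if and only if, up to symmetry, one of the following holds:\\
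\indent (1) $R$ is edgeless, or $R=K_2$, or $R=P_3$;\\
\indent (2) $R=K_{1,t}$ with $t\geq 4$, and $S\preceq P_4\cup mK_1$ for some $m$;\\
\indent (3) $R=K_{1,3}$, and $S\preceq S_0\cup mP_4$ for some $m$ and some
\[
S_0\in\{B_{2,4},\,N_{1,1,5},\,N_{1,3,3},\,Z_1\cup P_5\}.
\]
\end{theorem}

We do not determine the best bound for each disconnected pair. The proofs of Theorems \ref{ThMain} and \ref{ThBounded} do not use Theorems \ref{ThFG} and \ref{ThLSW}. They also avoid Ryj\'a\v{c}ek's closure \cite{Ry}, which can decrease the excess (Remark \ref{ReClosure}).

The plan of the paper is as follows. Section 2 states the structure theorem for minimal claw-free graphs, Section 3 collects the tools, and Section 4 proves the structure theorem. Theorems \ref{ThMain} and \ref{ThBounded} are proved in Section 5.

\section{Minimal claw-free graphs of given excess}

For $k\geq 1$, call a 2-connected claw-free graph $G$ \emph{$k$-minimal} if $\eps(G)\geq k$ and every 2-connected proper induced subgraph of $G$ has excess less than $k$. The case $k=1$ was described by Brousek \cite{Br}, and the case $k=2$ by Li, Sang and Wang \cite{LSW}. Instead of listing the graphs for each $k$, we give a decomposition that applies to all $k$.

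\subsection{Sides, unfoldments and frames}

Let $G$ be 2-connected and claw-free, and let $\{x,y\}$ be a \emph{$2$-cut}, that is, a vertex-cut of size two. Both $x$ and $y$ have neighbors in every component of $G-\{x,y\}$, so there are exactly two components. Their vertex sets are called \emph{sides} of $G$, with \emph{ends} $x,y$. If $C$ is one of them, the other is denoted by $C^*$.

Let $G/C$ be obtained by contracting $C$ to a single vertex, which has degree 2. The \emph{weight} of $C$ is $w(C)=\eps(G/C^*)$; it depends only on $\langle C\cup\{x,y\}\rangle$. We call $C$ \emph{simple} if $w(C)=0$, and \emph{non-simple} otherwise. This agrees with the notion of a simple link in \cite{LSW}.

The next construction is taken from \cite{LSW}, except that we allow loops. A \emph{pure link} between two vertices is a triangle through them, or a path of length at least 2 joining them. An \emph{unfoldment} of a multi-graph $F$ is obtained as follows. Each vertex $u$ is replaced by a clique $K_u$ with one vertex for each half-edge at $u$. For each edge, the vertices of its two half-edges are joined by a pure link with new inner vertices. The link of a loop is required to be a triangle. We write $o(F)$ for the number of vertices of odd degree in $F$.

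A \emph{frame} of $G$ is a 3-edge-connected multi-graph $F$ with at least two vertices, together with a partition of $V(G)$ into cliques $K_u$, $u\in V(F)$, and sides $C_e$, $e\in E(F)$, such that
\begin{itemize}
\item for each edge $e=uv$, the side $C_e$ has one end $u^e$ in $K_u$ and its other end $v^e$ in $K_v$;
\item every vertex of every $K_u$ is an end of exactly one $C_e$;
\item every edge of $G$ between two different cliques $K_u$, $K_v$ joins the two ends of some $C_e$.
\end{itemize}
If $e$ is a loop at $u$, both ends of $C_e$ lie in $K_u$, and $u^e$ denotes either of them. The sides $C_e$ are pairwise anticomplete. Every vertex $u$ of $F$ is incident with at least three non-loop edges, so the vertices of $K_u$ have degree at least 3 in $G$.

\subsection{Structure of minimal graphs}

We call a graph \emph{slender} if it is 2-connected and claw-free, and each of its vertices of degree at least 3 belongs to a 2-cut.

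\begin{theorem}\label{ThStructure}
(1) For every $k\geq 1$, every $k$-minimal graph is slender.\\
\indent (2) Every non-hamiltonian slender graph has a frame $F$ with $o(F)\geq 2$.\\
\indent (3) If $F$ is a frame of a $2$-connected claw-free graph $G$, then
\[
\eps(G)=\frac{o(F)}{2}+\sum_{e\in E(F)}w(C_e).
\]
\end{theorem}

\section{Preliminaries}

\subsection{Known results}

We use the following four results.

\begin{theorem}[Oberly and Sumner \cite{OS}]\label{ThOS}
A connected claw-free graph of order at least $3$ in which every neighborhood induces a connected graph is hamiltonian.
\end{theorem}

\begin{theorem}[a consequence of Brousek \cite{Br}]\label{ThBr}
A non-hamiltonian $2$-connected claw-free graph has at least nine vertices.
\end{theorem}

\begin{theorem}[Fleischner \cite{Fl}]\label{ThFl}
Let $v$ be a vertex of degree at least $4$ in a $2$-edge-connected graph. Then some two edges can be detached from $v$ and attached to a new vertex so that the graph remains $2$-edge-connected.
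\end{theorem}

\begin{theorem}[Seinsche \cite{Se}]\label{ThSe}
A connected $P_4$-free graph of order at least $2$ is the join of two smaller graphs.
\end{theorem}

The first of the next two lemmas is folklore. The second uses an argument of P\'osa \cite{Po}. As usual, $\alpha$ denotes the independence number.

\begin{lemma}\label{LeThree}
Let $Y$ be a minimal connected induced subgraph of a claw-free graph including three given vertices $t_1,t_2,t_3$. Then $Y$ is a path between two of them, or a graph $N_{i,j,l}$ whose legs end at $t_1,t_2,t_3$.
\end{lemma}

\begin{proof}
Every vertex of $Y$ other than $t_1,t_2,t_3$ is a cut-vertex. So, for each block $B$, each of the $|V(B)|$ components of $Y-E(B)$ includes some $t_i$. Hence $B$ is an edge or a triangle. If no block is a triangle, then $Y$ is a claw-free tree, that is, a path. If $B$ is a triangle, then each component of $Y-E(B)$ includes exactly one $t_i$, and by minimality it is a path from $B$ to $t_i$.
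\end{proof}

\begin{lemma}\label{LeAlpha}
Every $2$-connected graph $G$ satisfies $\eps(G)\leq 3\alpha(G)$.
\end{lemma}

\begin{proof}
In any graph, an end-vertex of a longest path and all its neighbors lie on a cycle, an edge or a single vertex, and deleting this subgraph decreases the independence number. So $V(G)$ can be partitioned into at most $\alpha=\alpha(G)$ cycles, edges and vertices. Adding at most $\alpha-1$ edges gives a connected spanning subgraph with at most $2\alpha-1$ blocks. While it has a cut-vertex, some further edge of $G$ decreases the number of blocks. At most $2\alpha-2$ such edges make it 2-connected.
\end{proof}

\subsection{Contracting sides}

\begin{lemma}\label{LeSide}
Let $C$ be a side, with ends $x,y$, of a $2$-connected claw-free graph $G$. Then\\
\indent (1) $N(x)\cap C$ is a clique, and every $2$-connected spanning subgraph of $G$ has an edge from $x$ to $C$;\\
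\indent (2) $G/C$ is $2$-connected and claw-free, and it is slender if $G$ is;\\
\indent (3) $\eps(G)=w(C)+w(C^*)=w(C)+\eps(G/C)$;\\
\indent (4) every side $D\subseteq C^*$ of $G$ is a side of $G/C$ of the same weight, and $w(D)\leq w(C^*)$;\\
\indent (5) every frame of $G/C$ lifts to a frame of $G$, with the same multi-graph and cliques, in which $C\subseteq C_e$ for some $e$.
\end{lemma}

\begin{proof}
Let $t$ be the vertex of $G/C$ that replaces $C$.

(1) Two nonadjacent neighbors of $x$ in $C$ and a neighbor of $x$ in $C^*$ would give a claw. In a spanning subgraph with no edge from $x$ to $C$, deleting $y$ separates $C$ from $C^*$.

(2) Clearly $G/C$ is 2-connected. The neighborhood of $x$ in $G/C$ is covered by the two cliques $\{t,y\}$ and $N(x)\cap C^*$, and similarly for $y$. So $G/C$ is claw-free.

Suppose that $G$ is slender. The set $\{x,y\}$ is a 2-cut of $G/C$. Let $z\in C^*$ have degree at least 3, and let $\{z,z'\}$ be a 2-cut of $G$. If $z'\notin C$, then it is a 2-cut of $G/C$ too. If $z'\in C$, then every vertex of $G-\{z,z'\}$ is in the component of $x$ or of $y$, since both $G-z$ and $G-z'$ are connected. So these two components differ, and $\{z,t\}$ separates $x$ from $y$ in $G/C$.

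(3) Let $T$ be a 2-connected spanning subgraph of $G$. The edges of $T$ that meet $C^*$, together with the path $xty$, form a 2-connected spanning subgraph of $G/C$. The same holds with $C$ and $C^*$ exchanged. Conversely, given 2-connected spanning subgraphs of $G/C$ and $G/C^*$, we obtain one of $G$ by deleting the two contracted vertices and taking the union. Together, $G/C$ and $G/C^*$ have $|V(G)|+4$ vertices, and four edges are incident with the contracted vertices. The equality follows.

(4) The contraction does not change $N(D)$ or $\langle D\cup N(D)\rangle$, and $t\notin D\cup N(D)$. The inequality follows from (3) applied to $G/C$.

(5) As $t$ has degree 2, it lies in some $C_e$. Replace $C_e$ by $(C_e\setminus\{t\})\cup C$.
\end{proof}

\begin{lemma}\label{LeLink}
Let $C,D$ be anticomplete sides of a $2$-connected claw-free graph. Then there are two disjoint induced paths, possibly trivial, from $N(C)$ to $N(D)$ that avoid $C\cup D$.
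\end{lemma}

\begin{proof}
Menger's theorem gives two disjoint paths from $N(C)$ to $N(D)$, and we may take them induced. Each has exactly one vertex in $N(C)$ and has both end-vertices outside $C$, so it avoids $C$. The same applies to $D$.
\end{proof}

\subsection{The excess of unfoldments}

The next lemma extends \cite[Lemma 3 (3), (4)]{LSW}, for minimum degree at least 3, to arbitrary excess.

\begin{lemma}\label{LeUnfold}
Let $F$ be a $2$-edge-connected multi-graph of minimum degree at least $3$, and let $G$ be an unfoldment of $F$. Then $G$ is $2$-connected and claw-free, and $\eps(G)=o(F)/2$.
\end{lemma}

\begin{proof}
Every neighborhood in $G$ is covered by two cliques, so $G$ is claw-free.

Delete all edges of $G$ with both end-vertices in $\bigcup_uK_u$, and for each $u$ add a new vertex adjacent to all of $K_u$. The result is a subdivision of $F$. Apply Theorem \ref{ThFl} to the new vertices until the maximum degree is at most 3. We obtain a 2-edge-connected, hence 2-connected, graph with exactly $o(F)$ vertices of degree 3. Now contract each new vertex into one of its neighbors. These neighbors are distinct and have degree 2, so we obtain a 2-connected spanning subgraph of $G$ with $o(F)$ vertices of degree 3 and all others of degree 2. Thus $G$ is 2-connected and $\eps(G)\leq o(F)/2$.

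Let $T$ be any 2-connected spanning subgraph of $G$. The inner vertices of a pure link form a side. By Lemma \ref{LeSide}(1), each vertex of $K_u$ is joined in $T$ to an inner vertex of its link and to another vertex of $K_u$. If $|K_u|$ is odd, then some vertex of $K_u$ has two $T$-neighbors in $K_u$, and so has degree at least 3 in $T$. Hence $|E(T)|\geq |V(G)|+o(F)/2$.
\end{proof}

\section{Proof of Theorem \ref{ThStructure}}

\begin{proof}[Proof of (3)]
Contract the sides $C_e$ one after another. The result is an unfoldment of $F$. By Lemma \ref{LeSide}(3) and (4), the excess has dropped by $\sum_ew(C_e)$. Now apply Lemma \ref{LeUnfold}.
\end{proof}

\begin{proof}[Proof of (1)]
We adapt the proofs of Claims 1 and 3 in \cite{LSW}, where $k=2$. Let $G$ be $k$-minimal. Suppose that $A\neq\emptyset$ and $G-A$ is 2-connected, and let $T$ be a 2-connected spanning subgraph of $G-A$ with the fewest edges. If subdividing edges of $T$ by the vertices of $A$ yields a spanning subgraph of $G$, we say that $A$ can be \emph{inserted}. This would give $\eps(G-A)\geq\eps(G)\geq k$, so it never happens.

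\begin{claim}\label{ClCut}
$G$ has a 2-cut.
\end{claim}

Suppose that $G$ is 3-connected. By Theorem \ref{ThOS}, some vertex $x$ has a disconnected neighborhood, which must consist of two anticomplete cliques $A_1,A_2$. Put $W=V(G)\setminus(N(x)\cup\{x\})$. Then $W\neq\emptyset$, as $x$ is not a cut-vertex. For each $a\in N(x)$, the set $N(a)\cap W$ is a clique, as $G$ is claw-free. We need the following fact.

\smallskip
$(*)$ Let $G'$ be a 2-connected induced subgraph including $x$, and let $\{a,z\}$ be a 2-cut of $G'$ with $a\in A_i$ and $z\neq x$. Then every 2-connected spanning subgraph of $G'$ has an edge inside $A_i\cup\{x\}$.
\smallskip

Indeed, the neighbors of $a$ in the side of $x$ form a clique including $x$. So they lie in $A_i\cup\{x\}$, and Lemma \ref{LeSide}(1) applies.

We first show that $G-A_1$ is 2-connected. Choose a minimal set $B\subseteq A_1$ such that $G'=G-(A_1\setminus B)$ is 2-connected, and suppose that $a\in B$. Then $G'$ has a 2-cut $\{a,z\}$, and hence $B\neq A_1$. If $z=x$, then one side of this cut misses the clique $A_2$, so every 2-connected spanning subgraph of $G'$ has an edge from $x$ to $B$. If $z\neq x$, then $(*)$ applies. In both cases $A_1\setminus B$ can be inserted into an edge of the clique $A_1\cup\{x\}$, a contradiction. So $G-A_1$, and likewise $G-A_2$, is 2-connected.

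Let $Q$ be a component of $\langle W\rangle$. Using the 2-connectivity of $G-A_1$ and $G-A_2$, we choose $a_1\in A_1$, $a_2\in A_2$ and $D\subseteq V(Q)$ as follows.

\underline{Case A. $Q$ has no cut-vertex.} Choose edges $a_1q_1$ and $a_2q_2$ with $q_1,q_2\in V(Q)$, where $q_1\neq q_2$ unless $Q$ is trivial. Put $D=V(Q)$.

\underline{Case B. $Q$ has a cut-vertex.} By the \emph{interior} of an end-block of $Q$ we mean its vertex set without its cut-vertex. Let $D_1,D_2$ be the interiors of two end-blocks, with cut-vertices $c_1,c_2$. Choose $a_i\in A_i\cap N(D_i)$, and put $D=D_1\cup D_2$.

Let $A=(N(D)\cap N(x))\setminus\{a_1,a_2\}$ and $G'=G-A$. A vertex of $N(x)$ has neighbors in at most one component of $\langle W\rangle$, and in at most one interior. So the components other than $Q$ keep all their neighbors in $G'$, and in Case B so do the interiors other than $D_1,D_2$.

We check that $G'$ is 2-connected. The graph $G'-x$ is connected, since $Q$ joins $a_1$ to $a_2$ and every other component of $\langle W\rangle$ has a neighbor in $N(x)\setminus A$. For $v\neq x$, it is enough to show that each component of $\langle W\setminus\{v\}\rangle$ has a neighbor in $N(x)\setminus(A\cup\{v\})$. For components outside $Q$, this holds because $G-v$ is connected. If $v\notin V(Q)$, then $a_1$ or $a_2$ is such a neighbor of $Q$. If $v\in V(Q)$, then each component of $Q-v$ includes $q_1$ or $q_2$ in Case A, and a whole interior in Case B. So $G'$ is 2-connected.

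In Case A, $\{a_1,a_2\}$ is a 2-cut of $G'$. In Case B, so are $\{a_1,c_1\}$ and $\{a_2,c_2\}$. Hence $A\neq\emptyset$. By $(*)$, we can insert $A\cap A_1$ and $A\cap A_2$ into two different edges. This contradiction proves Claim \ref{ClCut}.

\begin{claim}
Every vertex of degree at least 3 belongs to a 2-cut.
\end{claim}

Let $Z$ be the set of vertices that violate the claim, and suppose that $Z\neq\emptyset$. By Claim \ref{ClCut}, there is an edge $zx$ with $z\in Z$ and $x\notin Z$. If $x$ had degree 2, then $N(x)$ would be a 2-cut including $z$. So $x$ lies in a 2-cut $\{x,y\}$, and $z$ lies in one of its sides $C$. Since $z$ has degree at least 3, we have $C\neq\{z\}$. The graph $G-z$ is 2-connected, and each of its 2-connected spanning subgraphs has an edge from $x$ to $C\setminus\{z\}$. As $N(x)\cap C$ is a clique, $z$ can be inserted into this edge, a contradiction.
\end{proof}

\begin{proof}[Proof of (2)]
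Let $G$ be slender and non-hamiltonian. We use induction on its order $n$; by Theorem \ref{ThBr}, $n\geq 9$. Suppose that there is a side $C$ with $|C|,|C^*|\geq 2$. By Lemma \ref{LeSide}(3), we may assume that $\eps(G/C)\geq 1$. The induction hypothesis and Lemma \ref{LeSide}(2), (5) then give the required frame. So we assume that
\begin{equation}\label{EqReduced}
\text{every 2-cut of $G$ has a side consisting of one vertex.}
\end{equation}
Color the vertices of degree 2 red and the others blue. Two adjacent red vertices would form a side violating \eqref{EqReduced}, so the red vertices are independent.

\begin{claim}
Every blue vertex has exactly one red neighbor.
\end{claim}

A blue vertex $x$ lies in a 2-cut, so it has a red neighbor by \eqref{EqReduced}. Suppose that it has two, say $t$ and $t'$, whose other neighbors are $y$ and $y'$. By Lemma \ref{LeSide}(1), $N(x)\setminus\{t,y\}$ is a clique. It includes $t'$, so it is a subset of $\{t',y'\}$. Thus $N(\{t,x,t'\})=\{y,y'\}$, contrary to 2-connectivity or to \eqref{EqReduced}. This proves the claim.

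For a blue vertex $x$, let $\bar x$ be the other neighbor of its red neighbor. The set $M(x)$ of blue neighbors of $x$ other than $\bar x$ is a nonempty clique. Let $J$ be the graph induced by the blue vertices, with every edge $x\bar x$ removed for which $x$ and $\bar x$ have no common blue neighbor.

\begin{claim}
Every component of $J$ is a clique.
\end{claim}

Suppose that $abc$ is an induced path in $J$. Then $ac\notin E(G)$, since $a$ and $c$ have a common blue neighbor. As $M(b)$ is a clique, we may assume that $a=\bar b$. So $a$ and $b$ have a common blue neighbor $z$. Both $z$ and $c$ lie in $M(b)$, so $zc\in E(G)$. As $M(z)$ is a clique and $a\neq\bar z$, we get $c=\bar z$. Thus
\[
z\in M(a),\qquad a,b\in M(z),\qquad z,c\in M(b),\qquad b\in M(c).
\]
Since these four sets are cliques, any further blue vertex $v$ adjacent to one of $a,b,c,z$ is adjacent to all of them. This is impossible, because $M(v)$ is a clique and $ac\notin E(G)$. Hence $G$ consists of $a,b,c,z$ and two red vertices, contrary to $n\geq 9$. This proves the claim.

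Let the cliques $K_u$ be the components of $J$; each has at least two vertices. Define a multi-graph $F$ on the indices $u$, with one edge $e$ for each red vertex $t_e$, joining the indices of the cliques that include the two neighbors of $t_e$. Then $G$ is an unfoldment of $F$. The multi-graph $F$ is connected, and it has at least two vertices, as otherwise $G$ is hamiltonian.

If $e=uv$ were a cut-edge of $F$, then $u^e$ would be a cut-vertex of $G$. Suppose that $\{e,f\}$ is an edge-cut, where $e=uv$, $f=pq$, and $u,p$ are on the same shore. Then $\{u^e,q^f\}$ separates $\{p^f,t_f\}$ from $\{v^e,t_e\}$, contrary to \eqref{EqReduced}. So $F$ is a frame of $G$ with $C_e=\{t_e\}$. By Lemma \ref{LeUnfold}, $o(F)=2\eps(G)\geq 2$.
\end{proof}

\section{Proofs of Theorems \ref{ThMain} and \ref{ThBounded}}

\subsection{Necessity}

For $r\geq 4$, let $F_r$ be the cubic multi-graph obtained from a cycle of length $2r$ by doubling every second edge. We use the following nine 2-connected graphs, most of which are enlarged versions of examples in \cite{LSW}.
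\begin{itemize}
\item $G_1=K_{2,r}$, and $G_2$ is the join of $K_2$ and $rK_1$.
\item $G_3$ is obtained from $F_r$ by subdividing each edge $r$ times.
\item $G_4$ and $G_5$ are unfoldments of $F_r$. All links of $G_4$ are paths of length $r$, and all links of $G_5$ are triangles.
\item $G_6$ is the unfoldment, with all links triangles, of the star $K_{1,r}$ with every edge tripled. Let $K$ be its central clique.
\item $G_7$, $G_8$ and $G_9$ are built on a clique $K=\{x_1,y_1,\ldots,x_r,y_r\}$. In $G_7$ we add, for each $i$, two vertices with neighborhood $\{x_i,y_i\}$. In $G_8$ and $G_9$ we add, for each $i$, triangles $x_ia_ib_i$ and $y_ia_i'b_i'$ and pure links from $a_i$ to $a_i'$ and from $b_i$ to $b_i'$. These links are triangles in $G_8$ and paths of length 2 in $G_9$.
\end{itemize}
The graphs $G_4,G_5,G_6,G_8,G_9$ are claw-free, and $G_3,G_7$ are $K_{1,4}$-free.

All nine graphs have excess at least $r/2$. For $G_1,G_2,G_3$, count the edges incident with vertices of degree 2. For $G_4,G_5,G_6$, use Lemma \ref{LeUnfold}. In a 2-connected spanning subgraph of $G_7$, all $2r$ vertices of $K$ have degree at least 3. In $G_8$ and $G_9$, each of the $r$ components outside $K$ is a side of weight 1 by Lemma \ref{LeUnfold}, and Lemma \ref{LeSide}(3), (4) applies.

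\begin{lemma}\label{LeCommon}
Let $S$ be a path or a graph $N_{i,j,l}$. If $S\preceq G_5$ and $S\preceq G_6$, then $S$ is contained in $B_{2,4}$, $N_{1,1,5}$ or $N_{1,3,3}$.
\end{lemma}

\begin{proof}
For $z\in K$ in $G_6$, let $zz'z''$ be its link, where $z''$ has degree 2. An induced path starting at $z$ has length at most 3 if it has no other vertex in $K$, and length at most 4 in any case. An induced path meets $K$ in at most two vertices, which are consecutive. So if $S$ is a path, then $S\preceq P_8\preceq N_{1,1,5}$.

Otherwise, consider the triangle of $S$ in $G_6$. If it is a link $zz'z''$, then the leg at $z''$ is trivial, the leg at $z'$ avoids $K$ and has length at most 2, and the leg at $z$ has length at most 4. So $S\preceq B_{2,4}$. If the triangle is disjoint from $K$, then every leg of length at least 2 has its second vertex in $K$. There is at most one such leg, and its length is at most 5. So $S\preceq N_{1,1,5}$. If the triangle lies in $K$, then $S\preceq N_{3,3,3}$.

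It remains to check that $G_5$ is $N_{2,2,2}$-free. Each link of $G_5$ has a vertex of degree 2, so the triangle of an $N_{2,2,2}$ would be a clique $K_u$. Let $e,f$ be the parallel edges from $u$ to $v$. The legs at $u^e$ and $u^f$ would pass through $v^e$ and $v^f$, which are adjacent.
\end{proof}

\begin{proof}[Proof of the necessity of Theorem \ref{ThBounded}]
Suppose that the excess is at most $k$, and that neither $R$ nor $S$ is as in (1). Take $r=2k+4+|V(R)|+|V(S)|$. Each $G_i$ contains $R$ or $S$, and we may assume that $R\preceq G_1$. Then $R$ contains a 4-cycle, or $R=K_{1,t}$ with $t\geq 3$.

Suppose first that $R\neq K_{1,3}$. Then $S\preceq G_3$ and $S\preceq G_4$. Since $G_3$ has girth greater than $r$ and $G_4$ is claw-free, $S$ is a disjoint union of paths. If $R$ contains a 4-cycle, then $S\preceq G_2$. As $S$ has an edge, it has a vertex adjacent to all others, so $S$ is $K_2$ or $P_3$, a contradiction. Hence $R=K_{1,t}$ with $t\geq 4$, and $S\preceq G_7$. Every edge of $G_7$ meets $K$, so $S$ has only one nontrivial component, and this path has at most four vertices. Thus (2) holds.

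Suppose now that $R=K_{1,3}$. Then $S$ is contained in $G_4,G_5,G_6,G_8,G_9$. From $G_4$, each component of $S$ is a path or a graph $N_{i,j,l}$. In each of $G_6,G_8,G_9$, at most one component of $S$ meets $K$. The components of $G_6-K$ are copies of $N_{1,1,1}$, those of $G_8-K$ are 4-cycles with triangles on two opposite edges, and those of $G_9-K$ are 6-cycles. So a component of $S$ that misses $K$ is contained
\begin{center}
in $N_{1,1,1}$ for $G_6$,\qquad in $P_4$ or $Z_2$ for $G_8$,\qquad in $P_5$ for $G_9$.
\end{center}
Consequently, at most one component of $S$ is a path of order at least 5, and at most one has a triangle. All other components are contained in $P_4$.

If at most one of these two exceptional components occurs, then (3) follows from Lemma \ref{LeCommon}. Suppose that both occur, say $P_j$ with $j\geq 5$ and $S'$. The path meets $K$ in $G_6$ and in $G_8$. So $S'$ is contained in both $N_{1,1,1}$ and $Z_2$, which gives $S'\preceq Z_1$. In $G_9$ the component $S'$ meets $K$, so $j=5$. Thus (3) holds with $S_0=Z_1\cup P_5$.
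\end{proof}

\begin{proof}[Proof of the necessity of Theorem \ref{ThMain}]
By the above, (2) or (3) of Theorem \ref{ThBounded} holds. In case (3), the connected graph $S$ is on the stated list, because $Z_1,P_5\preceq N_{1,1,5}$. In case (2), $S=P_4$. The graph $K_{2,k+3}$ is $\{K_{1,k+4},P_4\}$-free and has excess $k+1$, so $t\leq k+3$.
\end{proof}

\begin{remark}\label{ReClosure}
Construct $G_6$ with $r=2$; it has excess 1. Delete the nine edges between the two triples of $K$, and add two adjacent vertices $x,y$ joined to all of $K$. This graph, which belongs to the class $\mathcal H_5$ of \cite{LSW}, is claw-free. Both sides of $\{x,y\}$ have weight 1, so its excess is 2. Its closure makes $K\cup\{x,y\}$ a clique, and so has excess at most 1.
\end{remark}

\subsection{Induced paths in slender graphs}

Let $F$ be a frame of $G$. An \emph{arm} at $u_0\in V(F)$ is a sequence $(e_1,\ldots,e_s)$ of distinct edges such that $e_1,\ldots,e_{s-1}$ form a path $u_0\ldots u_{s-1}$ and $e_s$ is incident with $u_{s-1}$. Its \emph{trace} is the following path of $G$. It starts at $u_0^{e_1}$. For each $i<s$, it follows a shortest path from $u_{i-1}^{e_i}$ to $u_i^{e_i}$ in $\langle C_{e_i}\cup N(C_{e_i})\rangle$ and then steps to $u_i^{e_{i+1}}$. It ends with a neighbor of $u_{s-1}^{e_s}$ in $C_{e_s}$.

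The definition of a frame gives the following facts.
\begin{itemize}
\item[(T1)] The trace is an induced path of length at least $2s-1$.
\item[(T2)] If three arms at $u_0$ share no edge, and their paths share no vertex other than $u_0$, then their traces are the legs of an induced $N_{i,j,l}$.
\item[(T3)] If $e=uv$ is not a loop and $u^ev^e\in E(G)$, then $u^e$ and $v^e$ have a common neighbor in $C_e$.
\end{itemize}
For (T3), note that $u^e$ has a neighbor in $C_e$ and a neighbor in $K_u$, and that the latter is adjacent to neither the former nor $v^e$.

A \emph{cap} of $G$ is a side of the form $C_e^*$ for an edge $e$ of some frame. The ends of a cap have degree at least 3.

\begin{lemma}\label{LeCap}
In a slender graph $G$, every non-simple side includes a cap $D=C_e^*$ whose frame $F$ satisfies $w(D)=o(F)/2\geq 1$.
\end{lemma}

\begin{proof}
Let $D$ be a minimal non-simple side within the given one. By Theorem \ref{ThStructure}(2), $G/D^*$ has a frame $F$ with $o(F)\geq 2$. Lift it to $G$, so that $D^*\subseteq C_e$ for some $e$. Then $C_e^*\subseteq D$. By Theorem \ref{ThStructure}(3) and Lemma \ref{LeSide}(3),
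\[
w(C_e^*)=o(F)/2+\sum_{f\neq e}w(C_f)\geq 1.
\]
By minimality, $C_e^*=D$, and each $C_f$ with $f\neq e$ is simple, being a proper subset of $D$.
\end{proof}

\begin{lemma}\label{LePath}
Let $x$ be an end of a non-simple side $C$ of a slender graph. Then there is an induced path of length $4$ that starts at $x$ and has all its other vertices in $C$.
\end{lemma}

\begin{proof}
Let $D=C_e^*\subseteq C$ be a cap. Lemma \ref{LeLink}, applied to $C^*$ and $D$, gives an induced path from $x$ to an end $u^e$ of $D$. It lies in $C\cup\{x\}$, and it avoids $D$ and the other end of $D$. Choose a non-loop edge $f=uv\neq e$ and an edge $g\notin\{e,f\}$ at $v$. The trace of $(f,g)$ lies in $D$ and has at least four vertices, of which only the first is adjacent to $u^e$. Append this trace to the path, and keep the first five vertices.
\end{proof}

In particular, if the last edge $e_s$ of an arm has a non-simple side, then its trace can be lengthened by 3 inside $C_{e_s}$, and (T2) remains valid.

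\subsection{Sufficiency}

The sufficiency of Theorem \ref{ThMain} follows at once from the next two theorems.

\begin{theorem}\label{ThCograph}
For $t\geq 3$, every $2$-connected $\{K_{1,t},P_4\}$-free graph $G$ has excess at most $t-3$.
\end{theorem}

\begin{proof}
We may assume that $|V(G)|\geq 4$. By Theorem \ref{ThSe}, $G$ is the join of $\langle A\rangle$ and $\langle B\rangle$, where $|A|\leq|B|$. If $|A|=1$, then $\langle B\rangle$ is connected, hence itself a join, and we move its smaller part into $A$. So we may assume that $2\leq|A|\leq|B|$.

Partition $B$ into as few paths as possible. Taking one end-vertex from each path gives an independent set, so there are at most $t-1$ paths. Splitting paths if necessary, we obtain $s$ paths with $|A|\leq s\leq\max\{|A|,t-1\}$. Form a cycle from $A$ and $|A|$ of these paths. Attach each of the other $s-|A|\leq t-3$ paths as an ear between two vertices of $A$.
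\end{proof}

\begin{theorem}\label{ThThree}
Every $2$-connected claw-free graph $G$ with $\eps(G)\geq 3$ contains each of $B_{2,4}$, $N_{1,1,5}$ and $N_{1,3,3}$.
\end{theorem}

\begin{proof}
We may assume that $G$ is 3-minimal, and hence slender.

\begin{case}
Some frame $F$ of $G$ has at least three vertices.
\end{case}

Take a path $puq$ in $F$, with edges $e=up$ and $f=uq$. For $z\in\{p,u,q\}$, let $E_z$ be the set of non-loop edges at $z$ other than $e,f$. Then $|E_u|\geq 1$ and $|E_p|,|E_q|\geq 2$. Also $|E_p\cup E_q|\geq 3$; otherwise $E_p=E_q$ consists of two edges between $p$ and $q$, and $\{e,f\}$ is an edge-cut.

By Hall's theorem, there are distinct edges $g_u\in E_u$, $g_p\in E_p$, $g_q\in E_q$. The arms $(g_u)$, $(e,g_p)$, $(f,g_q)$ at $u$ give $N_{1,3,3}$. There are also distinct edges $g,g'\in E_p$ and $g''\in E_q$. The arms $(g)$, $(g')$, $(e,f,g'')$ at $p$ give $N_{1,1,5}$.

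If $u^ep^e\notin E(G)$, then the trace of $(e,g_p)$ has length at least 4, so the first three arms give $B_{2,4}$. Otherwise (T3) gives a triangle $u^ep^ec$ with $c\in C_e$. Attaching the trace of $(g_p)$ to $p^e$ and the trace of $(f,g_q)$ to $u^e$, we again find $B_{2,4}$.

\begin{case}
Every frame of $G$ has exactly two vertices.
\end{case}

By Theorem \ref{ThStructure}(2), (3), $G$ has a non-simple side. By Lemma \ref{LeCap}, it has a cap $D_1$ of weight 1. Since $w(D_1^*)\geq 2$, there is a cap $D_2\subsetneq D_1^*$ of weight 1. The caps $D_1,D_2$ are anticomplete, and $N(D_1)\neq N(D_2)$.

We first find $N_{1,1,5}$. Let $x\in N(D_1)\setminus N(D_2)$. Lemma \ref{LeLink} gives a nontrivial induced path from $x$ to an end of $D_2$, which avoids $D_1\cup D_2$ and the other ends of $D_1$ and $D_2$. Extend it into $D_2$ by Lemma \ref{LePath}. We obtain an induced path of length at least 5 from $x$ with all other vertices in $D_1^*$. In the frame of $D_1$, write $D_1^*=C_e$ and $x=u^e$. This path and the traces of $(f)$ and $(g)$, for two other edges $f,g$ at $u$, give $N_{1,1,5}$.

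It remains to find $N_{1,4,4}$, which contains both $B_{2,4}$ and $N_{1,3,3}$. The slender graph $(G/D_1)/D_2$ has excess $\eps(G)-2\geq 1$. So it has a frame $F$ with $o(F)=2$. Lift $F$ to $G$, with $D_1\subseteq C_{e_1}$ and $D_2\subseteq C_{e_2}$. By Lemma \ref{LeSide}(4), the sides $C_{e_1}$ and $C_{e_2}$ are non-simple.

\underline{Case A. $e_1\neq e_2$.} If $e_1,e_2$ have a common vertex $u$, take a third edge $g$ at $u$ and the arms $(g)$, $(e_1)$, $(e_2)$. Otherwise $e_1,e_2$ are loops at the two vertices of $F$. Then take two edges $f,g$ between these vertices and the arms $(g)$, $(e_1)$, $(f,e_2)$. In both situations, lengthening the last two traces gives $N_{1,4,4}$.

\underline{Case B. $e_1=e_2$.} Put $D_3=C_{e_1}^*$, so that $w(D_3)\geq o(F)/2=1$. From now on we use only that $D_1,D_2,D_3$ are pairwise anticomplete non-simple caps. Contract them to vertices $t_1,t_2,t_3$. These are pairwise nonadjacent and have degree 2, and the resulting graph is claw-free. Let $Y$ be as in Lemma \ref{LeThree}.

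If $t_i$ has only one neighbor in $Y$, then the other end of $D_i$ is not in $Y$. By Lemma \ref{LePath}, we may then replace $t_i$ by a path on four vertices of $D_i$ without creating a chord. If this applies to all three vertices $t_i$, we obtain $N_{4,4,4}$.

So assume that both neighbors $x,y$ of $t_3$ are in $Y$. Then $Y$ is a path through $t_3$, or $xt_3y$ is the triangle of $Y$. In both situations $t_1$ and $t_2$ have degree 1 in $Y$. Delete $t_3$, and replace $t_1,t_2$ as above. We obtain disjoint induced paths $P$ from $x$ and $Q$ from $y$, each of length at least 4, with no edge between them except possibly $xy$. All their vertices other than $x,y$ lie in $D_3^*$.

In the frame of $D_3$, write $D_3^*=C_e$ with $x\in K_u$. Let $v$ be the other vertex of this frame, and let $f,g\neq e$ be two edges between $u$ and $v$. If $e$ is a loop, then the triangle $xyu^g$, the paths $P,Q$ and the trace of $(g)$ give $N_{1,4,4}$.

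Otherwise $y=v^e$. Then $xy\notin E(G)$, since otherwise $y$, $u^f$ and the second vertex of $P$ would be independent neighbors of $x$. Take the triangle $xu^fu^g$. Its legs are $P$, the trace of $(g)$, and a shortest path from $u^f$ to $v^f$ in $\langle C_f\cup N(C_f)\rangle$ followed by $Q$. This gives $N_{1,4,4}$.
\end{proof}

For Theorem \ref{ThBounded} we need one further result.

\begin{theorem}\label{ThRamsey}
For $m\geq 1$, every $2$-connected claw-free graph $G$ with $\eps(G)\geq 216m^4$ contains $mP_5$, $mZ_2$ or $mN_{1,1,1}$.
\end{theorem}

\begin{proof}
By Theorem \ref{ThStructure}(1), we may assume that $G$ is slender. Suppose that $G$ contains none of the three graphs.

\begin{claim}\label{ClSmall}
Every frame $F$ of $G$ has fewer than $4m$ vertices.
\end{claim}

Choose three non-loop edges at each vertex $u$ of $F$. By (T2), they give a copy of $N_{1,1,1}$. The copies at two vertices are anticomplete unless some edge was chosen at both. So each copy is anticomplete to all but at most three of the others, and at least $|V(F)|/4$ copies are pairwise anticomplete.

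\begin{claim}\label{ClAntichain}
Any family of pairwise anticomplete caps has fewer than $3m$ members.
\end{claim}

It suffices to find $P_5$, $Z_2$ or $N_{1,1,1}$ inside each cap $C_e^*$. If some vertex of the frame is not incident with $e$, take a copy of $N_{1,1,1}$ at this vertex as above. Otherwise the frame has just two vertices $u,v$, and $e=uv$. Let $f,g$ be two other edges between them. If $u^fv^f\notin E(G)$, then the trace of the arm $(f,g)$ at $v$ contains $P_5$. Otherwise the triangle on $u^fv^f$ given by (T3) and the trace of the arm $(g)$ at $u$ form $Z_2$.

\begin{claim}\label{ClChain}
If $D_1\subsetneq\cdots\subsetneq D_s$ are sides, then $s<36m^2$.
\end{claim}

Apply Lemma \ref{LeLink} to $D_1$ and $D_s^*$. Each of the two paths has fewer than $6m$ vertices, as $G$ is $mP_5$-free. Each path meets every $N(D_i)$, so $N(D_i)$ consists of one vertex from each path. The pairs $N(D_i)$ are distinct, and the claim follows.

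Starting from $G$, we now contract caps one at a time. The current graph is always slender, and its frames lift to frames of $G$. By Claim \ref{ClSmall}, they satisfy $o(F)/2<2m$. While the current excess is at least $2m$, Theorem \ref{ThStructure}(2), (3) gives a non-simple side. Lemma \ref{LeCap} then gives a cap of positive weight less than $2m$, which we contract. If the process stops after $s$ steps, then $\eps(G)<2m(s+1)$ by Lemma \ref{LeSide}(3).

Let $D_j$ be the set of vertices of $G$ represented by the vertex created in step $j$. By Lemma \ref{LeSide}(5), $D_j$ is a cap of $G$. A created vertex has degree 2, so it is never an end of a later cap. Hence, for $i<j$, either $D_i\subsetneq D_j$ or $D_i$ and $D_j$ are anticomplete. By Claim \ref{ClChain}, the sets $D_j$ can be partitioned into fewer than $36m^2$ antichains. By Claim \ref{ClAntichain}, each antichain has fewer than $3m$ members. So $s+1\leq 108m^3$ and $\eps(G)<216m^4$, a contradiction.
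\end{proof}

\begin{proof}[Proof of the sufficiency of Theorem \ref{ThBounded}]
Let $G$ be 2-connected and $\{R,S\}$-free. In case (1), $G$ is complete or $\alpha(G)<|V(R)|$, and Lemma \ref{LeAlpha} applies.

In case (2), if $G$ is $P_4$-free, we use Theorem \ref{ThCograph}. Otherwise let $X$ induce a $P_4$. An independent set has at most $4(t-1)$ vertices in $X\cup N(X)$ and at most $m$ vertices elsewhere. So Lemma \ref{LeAlpha} applies again.

In case (3), put $M=m+20$, and suppose that $\eps(G)\geq 216M^4$. By Theorem \ref{ThRamsey}, $G$ has $M$ pairwise anticomplete copies of one graph $H\in\{P_5,Z_2,N_{1,1,1}\}$. Since $G$ is claw-free, any vertex set $X$ is anticomplete to all but at most $2|X|$ of these copies.

We show that $G$ contains $S_0$. If $S_0$ is connected, this is Theorem \ref{ThThree}. The same theorem shows that $G$ contains $Z_1$ and $P_5$. If $H=P_5$, then a copy of $Z_1$ is anticomplete to some copy of $H$. Otherwise $Z_1\preceq H$, and a copy of $P_5$ is anticomplete to some copy of $H$. Either way, $G$ contains $Z_1\cup P_5$.

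Finally, $S_0$ has at most ten vertices, so a copy of $S_0$ is anticomplete to at least $m$ copies of $H$. As $P_4\preceq H$, we get $S\preceq S_0\cup mP_4\preceq G$, a contradiction. Hence $\eps(G)<216(m+20)^4$.
\end{proof}

\end{document}
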